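\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{High overtones of a non-singular black hole in loop quantum gravity and the mass of its white hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highly damped quasinormal spectrum of the polymer black hole of Bodendorfer, Mele, and M\"unch (BMM). We treat scalar, electromagnetic, and axial gravitational perturbations with any multipole number, in an explicit range of parameters that contains all sufficiently massive holes. We prove that all but finitely many modes of each multipole lie on two towers, and we locate them with error estimates. Along the first tower the real part of the frequency grows linearly with the overtone number, at a rate independent of the spin. The second tower approaches the negative imaginary axis exponentially fast. The scalar and axial spectra agree asymptotically, with the classical constant $\ln 3$ replaced by $\ln[(5-\sqrt5)/2]$, whereas the first electromagnetic tower drifts away from theirs logarithmically. Finally, the high overtones of a single electromagnetic multipole determine the black hole mass, the white hole mass, and the product of the quantum parameters.
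\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave astronomy has made the ringing of black holes a test of general relativity \cite{LIGO}. The same theory predicts a singularity inside every Schwarzschild black hole, and quantum gravity is expected to remove it. Effective models of loop quantum gravity (LQG) achieve this by polymerization, which replaces certain momenta by bounded functions of them. A typical outcome is a transition surface joining the black hole to a white hole \cite{AOS,BMM}.

This paper concerns the model of Bodendorfer, Mele, and M\"unch (BMM) \cite{BMM}, in which the two holes have different masses. Its geometry was classified in Ref.~\cite{Gan}. Bouhmadi-L\'opez, Brahma, Chen, Chen, and Yeom \cite{BBCCY} obtained its master equations and computed numerically the fundamental $l=2$ quasinormal modes (QNMs). They observed that the three spins respond to the quantum parameters in the same qualitative way, and argued that corrections originating deep in the interior reach the spectrum. We are not aware of any result on the high overtones of this model.

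For the Schwarzschild black hole, the scalar and gravitational high overtones obey $e^{8\pi M\omega}=-3$. This follows from matching to Bessel functions in the complex radial plane \cite{MN,AH}. The method has been applied to another polymer black hole with a small quantum length \cite{Babb}, to regular black holes \cite{LanWang}, and to the self-dual LQG black hole with its area gap parameter set to zero, where the real part of the frequency oscillates \cite{Montagnon}. For the geometries studied in Ref.~\cite{DPS}, an asymptotically purely damped spectrum has been proposed as a signature of regularity. Unbounded real parts are known for parametrized deformations of the classical potentials \cite{Miyachi}, and they are the rule with anti-de Sitter boundary conditions. High overtones have also been used to read off the local structure of singularities and of their resolutions \cite{HZ,Coviello,CHK}.

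Here we solve the high-overtone problem for the BMM black hole without expanding in the quantum parameters. Under the condition \eqref{hyp} below, we prove the following for every multipole.
\begin{enumerate}[(i)]
\item All but finitely many modes belong to two explicit towers, Eqs.~\eqref{towerI} and \eqref{towerII}, or to their mirror images.
\item On the first tower $\re\omega$ grows linearly, although the spacetime is regular and asymptotically flat. The second tower is exponentially close to the imaginary axis.
\item The leading term of each tower is the same for all three spins. At the next order the scalar and axial modes still agree, but the electromagnetic modes do not.
\item The two electromagnetic towers determine all three parameters of the metric, including the white hole mass.
\end{enumerate}
Item (iii) establishes, for high overtones, an exact form of the spin universality seen in Ref.~\cite{BBCCY} and shows where it ends. Item (iv) shows that the whole interior geometry reaches the spectrum.

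We borrow two ideas. One is the local Bessel approximation of Ref.~\cite{MN}. The other is to locate resonances through a product of two reflection amplitudes, as in one-dimensional scattering theory \cite{Zworski,Froese}. The main task is to find which complex singularities of the BMM metric control these amplitudes, and to estimate the amplitudes uniformly up to the branch cut.

Section~\ref{sec.bmm} puts the metric in a convenient form, and section~\ref{sec.int} continues it to complex radius. The spectrum is derived in section~\ref{sec.qnm}, and section~\ref{sec.con} contains our conclusions. The estimates for the wave equation are proved in appendix~\ref{app}.

\section{BMM quantum black hole}\label{sec.bmm}

\subsection{The metric functions}

Let $\lambda_1,\lambda_2>0$ be the quantum parameters and define
\begin{equation}
M=M_{BH},\qquad \mu=\frac{M_{WH}}{M_{BH}},\qquad a=\left(\frac{\lambda_1\lambda_2M}{2\mu^{3/2}}\right)^{1/4},\qquad x_m=a\sqrt\mu\,.
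\end{equation}
In the notation of Ref.~\cite{BBCCY}, $a=AB^{1/3}$ and $x_m=AB^{1/6}$. We rescale the coordinate $X$ of that paper to $x=aX$. The metric becomes
\begin{equation}
ds^2=-f\,d\tau^2+\frac{R^2}{fx^2}\,dx^2+b^2d\Omega_2^2\,,
\end{equation}
where
\begin{equation}
b^3=x^3+\frac{x_m^6}{x^3}\,,\qquad R=x+\frac{a^2}{x}\,,\qquad D=2M-R\,,\qquad f=-\frac{RD}{b^2}\,.
\end{equation}
The transition surface is at $x=x_m$ and has radius $b_m=2^{1/3}x_m$. The horizons are at $x_\pm=M\pm\sqrt{M^2-a^2}$. The tortoise radius $z$ is real for $x>x_+$ and satisfies
\begin{equation}
\frac{dz}{dx}=-\frac{b^2}{xD}=\frac{b^2}{(x-x_+)(x-x_-)}\,.\label{tort}
\end{equation}
It increases by $iT$ around $x_+$, where $T$ is related to the surface gravity $\kappa$ by
\begin{equation}
T=\frac{\pi}{\kappa}=\frac{2\pi\, b(x_+)^2}{x_+-x_-}\,.
\end{equation}

\subsection{The range of parameters}

Set $p=a(\mu^{1/2}+\mu^{-1/2})/2M$ and $q=a(\mu^{1/2}-\mu^{-1/2})/2M$. Throughout the paper we assume
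\begin{equation}
p^2+3q^2=\frac{a^2}{M^2}\left(\mu+\frac1\mu-1\right)<1\,.\label{hyp}
\end{equation}
This implies $a<M$ and $x_-<x_m<x_+$. For $\mu=1$ it is just the condition for two distinct horizons.

The BMM mass relation is $\mu=(M/m)^{\beta-1}$, with a constant $m$ and $\beta=5/3$ or $3/5$. It gives $p=O(M^{-2/3})$ or $p=O(M^{-2/5})$, respectively. Since $|q|<p$, the condition \eqref{hyp} holds for all sufficiently massive holes. It also holds for the strongly corrected examples of Ref.~\cite{BBCCY}, which have $2M=1$, $m=0.2$, and $\lambda_1=\lambda_2\le0.3$. There the left side is below $0.53$ for $\beta=5/3$ and below $0.90$ for $\beta=3/5$.

On the circle $x=x_me^{i\theta}$ we have $D=2M(1-p\cos\theta-iq\sin\theta)$. By the Cauchy--Schwarz inequality, Eq.~\eqref{hyp} gives $p\cos\theta+\sqrt3\,|q\sin\theta|<1$. Hence
\begin{equation}
|\arg D|<\pi/6\qquad\text{for }|x|=x_m\,.\label{argD}
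\end{equation}

\subsection{The master equations}

For time dependence $e^{-i\omega\tau}$, put $\sigma=i\omega$ and $L=l(l+1)$. The master equations of Ref.~\cite{BBCCY} take the form
\begin{equation}
\psi''=(\sigma^2+V)\psi\,,\label{master}
\end{equation}
where a prime denotes $d/dz$. The scalar ($l\ge0$), electromagnetic ($l\ge1$), and axial ($l\ge2$) potentials are
\begin{equation}
V_s=\frac{Lf}{b^2}+\frac{b''}{b}\,,\qquad V_e=\frac{Lf}{b^2}\,,\qquad V_g=\frac{(L-2)f}{b^2}+b\left(\frac1b\right)''.\label{pot}
\end{equation}
As functions of $x$ they are holomorphic wherever $x\neq0$ and $b\ne0$. They vanish at $x_+$ and are $O(x^{-2})$ at infinity.

\section{Interior structure in the complex plane}\label{sec.int}

The areal radius has no real zero, but it vanishes at six points of the circle $|x|=x_m$, which passes through the transition surface. We will show that the relevant ones are
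\begin{equation}
x_1=x_me^{i\pi/6},\qquad x_2=ix_m\,,
\end{equation}
and their conjugates. A subscript $j=1,2$ denotes a value at $x_j$. We write $z_j=u_j+ih_j$, with $z$ continued from the exterior through $|x|>x_m$, $\im x>0$.

\subsection{The periods}

Outside the circle $b=x(1+x_m^6/x^6)^{1/3}$. On its $k$th arc, $|\theta-k\pi/3|<\pi/6$, we therefore have $b=e^{ik\pi/3}|b|$ and
\begin{equation}
\frac{dz}{d\theta}=-ie^{2\pi ik/3}\,\frac{|b|^2}{D}\,,\qquad |b|=b_m|\cos3\theta|^{1/3}.\label{arc}
\end{equation}
On the rays $x=\rho e^{i\theta}$ with $\rho>x_m$ and $\theta=\pi/6,\ \pi/2,\ 5\pi/6$, we have $b=e^{i\theta}|b|$ and
\begin{equation}
\frac{dz}{d\rho}=-e^{2i\theta}\,\frac{|b|^2}{\rho D}\,.\label{ray}
\end{equation}
Since $\im z(x_m)=T/2$, Eq.~\eqref{arc} gives $h_1=(T-c)/2$ and $z_2-\bar z_1=\Pi$, where
\begin{equation}
c=\int_{-\pi/6}^{\pi/6}\frac{|b|^2}{D}\,d\theta>0\,,\qquad
\Pi=i(T-c)+e^{i\pi/6}\int_{\pi/6}^{\pi/2}\frac{|b|^2}{D}\,d\theta\,.\label{periods}
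\end{equation}

By Eqs.~\eqref{argD} and \eqref{arc}, the arc $k=1$ is mapped onto the graph of an increasing function $h(u)$, $u_1\le u\le u_2$. Its slope angles lie in a compact subset of $(0,\pi/3)$. In particular $\Delta\equiv\re\Pi=u_2-u_1$ is positive, and $h_2>h_1$.

Let $I=\int_{\pi/6}^{\pi/2}|b|^2\re(1/D)\,d\theta$. The residue at $x_-$ gives $\int_{-\pi}^{\pi}d\theta/D=2\pi/(x_+-x_-)$. On the circle $\re(1/D)>0$ and $|b|<b(x_+)$, so $T>c+2I$. Thus $h_1>I$ and $\im\Pi=h_1+h_2>2I$. Equation~\eqref{argD} also gives $\Delta\le2I/\sqrt3$. It follows that
\begin{equation}
\pi/3<\arg\Pi<\pi/2\,.\label{argPi}
\end{equation}

\subsection{The region around the horizon}\label{sec.hor}

For $\mu\le1$, let $G=\{|x|>x_m,\ \re x>0\}$. For $\mu>1$, enlarge $G$ by the set $\{a<|x|\le x_m,\ |\arg x|<\pi/6\}$, into which $b$ continues as the principal cube root. The function $\re z$ is single valued and harmonic in $G\setminus\{x_+\}$. It tends to $+\infty$ at infinity, because $z=x+2M\ln x+O(1)$.

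We claim that $\re z\ge u_1$ on the boundary of $G$. By symmetry it suffices to check the upper half.
\begin{enumerate}[(i)]
\item From $x_1$ to $x_2$, $\re z$ increases. It keeps increasing along the imaginary axis, by Eq.~\eqref{ray} with $\re D=2M$.
\item If $\mu\le1$, the remaining piece is the arc $0<\theta<\pi/6$. There $\re(dz/d\theta)=2Mq|b|^2\sin\theta/|D|^2\le0$.
\item If $\mu>1$, the boundary runs inward along $\theta=\pi/6$. There $b=e^{-i\pi/6}|b|$ and
\[
\re\frac{dz}{d\rho}=-\frac{|b|^2}{\rho|D|^2}\left(M-\frac{\sqrt3\,a^2}{2\rho}\right)<0\qquad(a\le\rho<x_m).
\]
It then follows $|x|=a$, where $D>0$ and $\im b^2<0$, so that $\re(dz/d\theta)=\im b^2/D<0$. On both pieces $\re z$ increases away from $x_1$.
\end{enumerate}
Equality holds only at $x_1$ and $\bar x_1$, except that for $\mu=1$ it holds on the whole arc between them.

The function $w=e^{2\kappa z}$ is holomorphic in $G$, and its only zero is a simple one at $x_+$. By the claim, it maps $U=\{x\in G:|w|<e^{2\kappa u_1}\}$ properly to the disc of radius $e^{2\kappa u_1}$. Each component of $U$ covers the disc and so contains a zero of $w$. Hence $U$ is connected, and the map is biholomorphic.

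By Eqs.~\eqref{argD} and \eqref{ray}, the outward ray $\theta=\pi/6$ enters $U$ from $x_1$. The local sector $\re z<u_1$ containing it does not meet the boundary of $G$, so it lies in $U$. Thus $x(z)\to x_1$ as $z\to z_1$ from the left, and likewise for the conjugate point. At all other boundary points of $U$, the function $z(x)$ is holomorphic with nonzero derivative.

We conclude that $V$ is holomorphic in the half-plane $\re z<u_1$, where it is $iT$-periodic and $O(e^{2\kappa z})$. It continues across the line $\re z=u_1$ except at the points $z_1$ and $\bar z_1$ modulo $iT$. The gaps between these points have the alternating lengths $T-c$ and $c$.

\subsection{The region towards infinity}

The segment $[\bar z_1,z_1]$ corresponds to a curve in $G$ from $\bar x_1$ to $x_1$, which crosses the real axis once, to the right of $x_+$. Let $G'$ be the unbounded part of $G$ cut off by this curve. By (i), the rest of the boundary of $G'$ is mapped onto two graphs $\im z=\pm h(\re z)$, where $h$ is now extended to all $u\geq u_1$. The argument principle shows that $z$ maps $G'$ bijectively onto $\{\re z>u_1,\ |\im z|<h(\re z)\}$.

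Next take $\Sigma=\{|x|>x_m,\ \pi/2<\arg x<5\pi/6\}$. Leave $x_2$ along the arc $k=2$ and continue along the ray $\theta=5\pi/6$. On this ray $D$ is a sum of terms with arguments $0$ and $\pm\pi/6$, so the bound in Eq.~\eqref{argD} still holds. By Eqs.~\eqref{arc} and \eqref{ray}, the direction of $dz$ stays in $(\pi/2,\pi)$ and is bounded away from $\pi/2$. Together with (i), this makes $\re z$ strictly monotone along the whole boundary of $\Sigma$. By the argument principle, $\Sigma$ is mapped bijectively onto the region above a graph.

Glue $G'$, $\Sigma$, and the mirror image of $\Sigma$ along the imaginary $x$ axis. We find that $V$ continues from the real $z$ axis to
\begin{equation}
\mathcal D=\{\re z<u_1\}\cup\{u_1\le\re z\le u_2,\ |\im z|<h(\re z)\}\cup\{\re z>u_2\}\,.
\end{equation}
From the right half-plane it continues further into a sector $\pi/2\le\arg(z-z_2)\le\pi/2+\delta_0$ with a small $\delta_0>0$. We regard this sector as a separate sheet where it overlaps the left half-plane. In the right half-plane and in the sector, $V=O(z^{-2})$ at infinity.

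Fix $\alpha<\pi/3$ larger than every slope angle of $h$ on $[u_1,u_2]$. Then $\mathcal D$ contains the three rays
\begin{equation}
z_2-te^{i\alpha},\qquad \bar z_1+te^{i\alpha},\qquad z_1+te^{-i\alpha}\qquad(t>0),\label{rays}
\end{equation}
and the line
\begin{equation}
\tfrac12(\bar z_1+z_2)+te^{i\pi/3}\qquad(t\in\mathbb R).\label{line}
\end{equation}
To see this, consider $u_1<\re z<u_2$. A line through $z_2$ with direction $\alpha$ or $\pi/3$ lies below the graph of $h$. The parallel line through $\bar z_1$ lies above the graph of $-h$. By Eq.~\eqref{argPi}, the first line lies above the second.

\subsection{The branch points}

Near $x_j$, the derivative $dz/dx$ is $(x-x_j)^{2/3}$ times a nonvanishing holomorphic function. Hence $(z-z_j)^{3/5}$ is a holomorphic local coordinate. Equation~\eqref{tort} gives $d(b^5)/dz\to-10x_j^3D_j$. We set $\zeta=z-z_2$ near $z_2$ and $\zeta=z_1-z$ near $z_1$. Then
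\begin{equation}
b=\eta_j\left(5b_m^3D_j\zeta\right)^{1/5}\left[1+O(\zeta^{3/5})\right],\qquad \eta_1=e^{i\pi/10},\quad\eta_2=i\,.\label{local}
\end{equation}
The bracket is a convergent series in $\zeta^{3/5}$. All powers are principal, and the phases $\eta_j$ are fixed by $b=e^{i\theta}|b|$ on the outward rays.

\section{Quasinormal modes}\label{sec.qnm}

Let $\psi_\infty\sim e^{\sigma z}$ be the solution of Eq.~\eqref{master} that is outgoing at infinity, and let $\psi_H\sim e^{-\sigma z}$ be ingoing at the horizon. Both are continued from $\im\omega>0$ through $\re\omega>0$. A tilde denotes the replacement $\sigma\to-\sigma$. With $W(\psi,\phi)=\psi\phi'-\psi'\phi$, write
\begin{equation}
\psi_\infty=J\tilde\psi_H+K\psi_H\,,\qquad J=\frac{W(\psi_H,\psi_\infty)}{2\sigma}\,,\qquad K=\frac{W(\psi_\infty,\tilde\psi_H)}{2\sigma}\,.\label{JK}
\end{equation}
The relation $W(\tilde\psi_\infty,\psi_\infty)=2\sigma$ gives the exact identity
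\begin{equation}
J\tilde J=1+K\tilde K\,.\label{unit}
\end{equation}

The QNMs are the zeros of $J$. We follow them up to a fixed distance $C_0$ behind the branch cut on the negative imaginary $\omega$ axis, so we work in the region $\im\omega\le0$, $\re\omega\ge-C_0$. The modes of the physical sheet with $\re\omega<0$ are the mirror images $-\bar\omega$ of those with $\re\omega>0$. The Frobenius series of $\psi_H$ has at most simple poles at $\sigma=\kappa,2\kappa,\dots$, which lie on the cut. We remove them by counting the zeros of $(1-e^{2i\sigma T})J$, which changes nothing at any other point.

All estimates below are for $|\sigma|\to\infty$ at fixed $l$ and fixed metric, and they are uniform in $\arg\sigma$. Appendix~\ref{app.ray}, applied to the real axis, gives $\tilde J=1+O(\sigma^{-1})$ for $\re\sigma\ge0$. Applied to the line \eqref{line}, it gives $J=1+O(\sigma^{-1})$ for $\pi/6\le\arg\sigma\le\pi/2$. The large QNMs therefore lie in
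\begin{equation}
\mathcal R=\{\re\sigma>0,\ \im\sigma\ge-C_0,\ \arg\sigma\le\pi/6\}\,.
\end{equation}
By Eq.~\eqref{unit}, they are exactly the large zeros in $\mathcal R$ of
\begin{equation}
F=1-e^{2i\sigma T}+KN\,,\qquad N\equiv(1-e^{2i\sigma T})\tilde K\,.\label{Fdef}
\end{equation}

\subsection{The reflection amplitudes}

We use the following result of appendix~\ref{app.refl}. Take two rays or segments $\Lambda_\pm$ issuing from a branch point $\zeta=0$, with $\pm\arg(\sigma\zeta)$ in a compact subset of $(\pi/2,3\pi/2)$. Let $\psi_\pm$ be the solution that behaves as $e^{\sigma\zeta}$ at the far end of $\Lambda_\pm$. Then
\begin{equation}
W_\zeta(\psi_+,\psi_-)=2i\sigma S\left[1+O(\sigma^{-3/5})\right],\label{refl}
\end{equation}
where
\begin{equation}
S=\begin{cases}-2\cos\pi\nu & \text{if }V=(\nu^2-\frac14)\,\zeta^{-2}[1+O(\zeta^{3/5})],\quad \cos\pi\nu\ne0,\\[2pt]
2\pi A\,(2\sigma)^{r-2}/\Gamma(r) & \text{if }V=A\,\zeta^{-r}[1+O(\zeta^{3/5})],\quad 0<r<1.\end{cases}\label{S}
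\end{equation}
The next two subsections show that each potential has one of these forms. Let $S_2$, $S_1$, and $\bar S_1$ be the values at $z_2$, $z_1$, and $\bar z_1$. The last one is obtained from $S_1$ by conjugating $A$.

At $z_2$, the solution $\psi_+$ is $e^{-\sigma z_2}\psi_\infty$, on the ray $\arg\zeta=\pi/2+\delta_0$. The solution $\psi_-$ is $e^{-\sigma z_2}\tilde\psi_H$, on the first ray of Eq.~\eqref{rays}, where $\arg\zeta=\alpha-\pi$. Since $\alpha<\pi/3$, the angle conditions hold for all large $\sigma\in\mathcal R$. Hence
\begin{equation}
K=iS_2e^{2\sigma z_2}\left[1+O(\sigma^{-3/5})\right].\label{K}
\end{equation}

We now show that, throughout $\mathcal R$,
\begin{equation}
N=-i\bar S_1e^{-2\sigma\bar z_1}\left[1+\frac{S_1}{\bar S_1}\,e^{2i\sigma c}+O(\sigma^{-3/5})\right].\label{N}
\end{equation}
Near $\bar z_1$ we use $\zeta=\bar z_1-z$, so that $W=-W_\zeta$. The role of $\psi_-$ is played by $e^{\sigma\bar z_1}\tilde\psi_\infty$, on the second ray of Eq.~\eqref{rays}. Fix a small $\delta\in(0,\delta_0)$.

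Suppose first that $\arg\sigma\ge\delta$. Then $\psi_+=e^{\sigma\bar z_1}\psi_H$ on the ray $\arg\zeta=\pi/2-\delta/2$, which lies in the left half-plane. This gives $\tilde K=-i\bar S_1e^{-2\sigma\bar z_1}[1+O(\sigma^{-3/5})]$. Both $e^{2i\sigma T}$ and $e^{2i\sigma c}$ are exponentially small, so Eq.~\eqref{N} follows.

For $|\arg\sigma|\le\delta$ we use the periodicity of $V$ instead. In the left half-plane define the solution $\psi_T(z)=e^{i\sigma T}\tilde\psi_\infty(z+iT)$. The shift $z\to z+iT$ multiplies $\psi_H$ by $e^{-i\sigma T}$ and $\tilde\psi_H$ by $e^{i\sigma T}$. From $\tilde\psi_\infty=\tilde J\psi_H+\tilde K\tilde\psi_H$ we obtain
\begin{equation}
\tilde\psi_\infty-\psi_T=N\tilde\psi_H\,.\label{shift}
\end{equation}
In particular $N$ is holomorphic for $\re\sigma>0$.

By section~\ref{sec.hor}, $V$ continues from the left across the open segment between $\bar z_1$ and $\bar z_1-ic=z_1-iT$. For small $\delta$ it is holomorphic in the thin triangle formed by these two points and $z_P=\bar z_1-ic/2+(c/2)\tan2\delta$, with the local form \eqref{local} or its conjugate at the two singular vertices. Let $\psi_P$ be the solution with the same Cauchy data as $e^{-\sigma z}$ at $z_P$.

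Seen from $\bar z_1$, the point $z_P$ has $\arg\zeta=\pi/2+2\delta$, so $\psi_P$ plays the role of $\psi_+$. Seen from $\bar z_1-ic$, it has $\arg\zeta=-\pi/2-2\delta$, so $\psi_P$ plays the role of $\psi_-$. At this second point $\psi_T$ plays the role of $\psi_+$, on the translate of the third ray of Eq.~\eqref{rays}. Equation~\eqref{refl} yields
\begin{align}
W(\psi_P,\tilde\psi_\infty)&=-2i\sigma\bar S_1e^{-2\sigma\bar z_1}\left[1+O(\sigma^{-3/5})\right],\\
W(\psi_T,\psi_P)&=-2i\sigma S_1e^{-2\sigma(\bar z_1-ic)}\left[1+O(\sigma^{-3/5})\right].
\end{align}
By Eq.~\eqref{shift}, the sum of the left sides is $N\,W(\psi_P,\tilde\psi_H)$. Appendix~\ref{app.ray}, applied to the horizontal ray running left from $z_P$, gives $W(\psi_P,\tilde\psi_H)=2\sigma[1+O(\sigma^{-1})]$. Since $e^{2i\sigma c}$ is bounded in $\mathcal R$, this proves Eq.~\eqref{N}.

Define the constants $\mathcal E$, $\gamma$, and $\vartheta$ by
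\begin{equation}
E(\sigma)\equiv S_2\bar S_1=\mathcal E\,(2\sigma)^{-\gamma},\qquad S_1/\bar S_1=e^{2i\vartheta}.
\end{equation}
Equations~\eqref{Fdef}, \eqref{K}, and \eqref{N} combine into
\begin{equation}
F=1-e^{2i\sigma T}+E(\sigma)\,e^{2\sigma\Pi}\,\mathcal B(\sigma)\,,\qquad \mathcal B=1+e^{2i(\sigma c+\vartheta)}+O(\sigma^{-3/5})\,.\label{F}
\end{equation}
The function $\mathcal B$ is holomorphic and has the same large zeros as $N$.

\subsection{The scalar and axial gravitational perturbations}

By Eq.~\eqref{local}, at each branch point $b''/b\simeq-\frac{4}{25}\zeta^{-2}$ and $b(1/b)''\simeq\frac6{25}\zeta^{-2}$, with relative corrections $O(\zeta^{3/5})$. The term $f/b^2$ is only $O(\zeta^{-4/5})$. Thus $\nu=3/10$ for $V_s$ and $\nu=7/10$ for $V_g$. The two values of $S$ differ by a sign, and in both cases
\begin{equation}
\mathcal E=4\cos^2\frac{3\pi}{10}=\frac{5-\sqrt5}{2}\,,\qquad\gamma=0\,,\qquad\vartheta=0\,.\label{constsg}
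\end{equation}

The sign in Eq.~\eqref{F} can be checked against the Schwarzschild black hole. There one has a single reflecting point per period, so $\mathcal B=1$, together with $\Pi=iT=4\pi iM$ and $E=4$. The condition $F=0$ then reads $e^{8\pi M\omega}=-3$, as in Ref.~\cite{MN}.

\subsection{The electromagnetic perturbations}

Here $V_e=-LRD/b^4$, with $R_1=M(\sqrt3\,p+iq)$ and $R_2=2iMq$. If $\mu\ne1$, Eq.~\eqref{local} gives $r=4/5$ at both points, with
\begin{equation}
A_j=-L\,\eta_j^{-4}\,(5b_m^3)^{-4/5}R_jD_j^{1/5}.
\end{equation}
Since $\vartheta=\arg A_1$ modulo $\pi$, we may take
\begin{equation}
\vartheta=\arctan\frac{q}{\sqrt3\,p}-\frac15\arctan\frac{q}{2-\sqrt3\,p}-\frac{2\pi}5\,.\label{theta}
\end{equation}
The other two constants are
\begin{equation}
\gamma=\frac{12}5\,,\qquad
\mathcal E=\left(\frac{2\pi L}{\Gamma(4/5)}\right)^2\frac{|R_1||D_1|^{1/5}R_2D_2^{1/5}}{(5b_m^3)^{8/5}}\,e^{-i\vartheta}.\label{conste}
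\end{equation}

If $\mu=1$, then $R_2=0$ and $R\simeq-b^3/3a^2$ near $x_2$. At that point we now have $r=1/5$ and $A_2=-2iML/[3a^2(20Ma^3)^{1/5}]$. Equation~\eqref{theta} is unchanged, while $\gamma=3$ and $\mathcal E=4\pi^2A_2\bar A_1/[\Gamma(1/5)\Gamma(4/5)]$.

\subsection{The two towers}

We can now find all large zeros of $F$ in $\mathcal R$. Choose $C_1$ with $e^{-2cC_1}\le1/10$, and recall that $T>c$.

Suppose $\im\sigma\ge C_1$. At a zero, $|Ee^{2\sigma\Pi}|$ is bounded above and below by positive constants. Hence $\re(\sigma\Pi)=O(\ln|\sigma|)$, and $\arg\sigma$ tends to $\pi/2-\arg\Pi$. By Eq.~\eqref{argPi} this direction lies strictly between $0$ and $\pi/6$. Near it $e^{2i\sigma T}$ and $e^{2i\sigma c}$ are exponentially small, so $F=0$ is equivalent to
\begin{equation}
2\sigma\Pi+\ln\mathcal E-\gamma\ln2\sigma=(2n+1)\pi i+O(\sigma^{-3/5})\,.
\end{equation}
By Rouch\'e's theorem there is exactly one simple zero for each large integer $n$. It is
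\begin{equation}
\omega^{\rm I}_n=\frac1\Pi\left[\left(n+\frac12\right)\pi+\frac i2\ln\mathcal E-\frac{i\gamma}2\ln\frac{2\pi in}{\Pi}\right]+O(n^{-3/5})\,.\label{towerI}
\end{equation}

Suppose instead $-C_0\le\im\sigma\le C_1$. Now $Ee^{2\sigma\Pi}$ grows exponentially, because $\Delta>0$. Divide Eq.~\eqref{F} by this factor. Rouch\'e's theorem shows that each of $F$ and $\mathcal B$ has exactly one simple zero near every large zero of $1+e^{2i(\sigma c+\vartheta)}$, and no other large zeros. The zeros of $\mathcal B$ are
\begin{equation}
\sigma_n=\frac{(n+\frac12)\pi-\vartheta}{c}+O(n^{-3/5})\,.\label{sigman}
\end{equation}
They are exactly real. Indeed $\tilde K$ is real for real $\sigma$, so $ie^{-i\sigma T}N=2\tilde K\sin\sigma T$ is real there too. Non-real zeros would come in conjugate pairs, which contradicts the uniqueness just established.

Cauchy's estimate gives $d\mathcal B/d\sigma=-2ic\,[1+O(n^{-3/5})]$ at $\sigma_n$, and a bounded second derivative nearby. The neighboring zero of $F$ is therefore exponentially close to $\sigma_n$. Expanding Eq.~\eqref{F} about $\sigma_n$, we find
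\begin{equation}
\omega^{\rm II}_n=-i\sigma_n+\frac{i\sin(T\sigma_n)}{c\,E(\sigma_n)}\,e^{(iT-2\Pi)\sigma_n}\left[1+O(n^{-3/5})\right].\label{towerII}
\end{equation}

This completes the proof of our main result.

\medskip
\noindent\textit{Assume Eq.~\eqref{hyp}. Fix $C_0>0$, one of the three perturbations, and a multipole $l$. Apart from finitely many, the quasinormal frequencies with $\im\omega\le0$ and $\re\omega\ge-C_0$ are simple and form the two sequences \eqref{towerI} and \eqref{towerII}. The periods $\Pi$ and $c$ are given by Eq.~\eqref{periods} and depend on neither the spin nor $l$.}
\medskip

On the first tower $\re\omega_n^{\rm I}\simeq n\pi\Delta/|\Pi|^2$, which is unbounded. By Eq.~\eqref{constsg}, the scalar and axial modes agree up to $O(n^{-3/5})$ on both towers, whatever their multipoles. The electromagnetic modes of the first tower differ from them by $-(i\gamma/2\Pi)\ln n+O(1)$.

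The second tower is tied to total transmission. Unless $\sigma_n$ is a multiple of $\kappa$, we have $\tilde K(\sigma_n)=0$, so a wave of frequency $-i\sigma_n$ crosses the potential without reflection. The accompanying QNM has
\begin{equation}
\re\omega_n^{\rm II}=\frac{e^{-2\Delta\sigma_n}\sin(T\sigma_n)}{c\,|E(\sigma_n)|}\Big\{\sin\big[(2\im\Pi-T)\sigma_n+\arg\mathcal E\big]+O(n^{-3/5})\Big\}.
\end{equation}
It lies on the physical sheet when this is positive. When it is negative, the mode lies behind the cut, like the unconventional Schwarzschild mode of Ref.~\cite{Leung}. If $c$, $T$, and $\im\Pi$ are rationally independent, Weyl's equidistribution theorem shows that each case occurs with density $1/2$.

\subsection{The masses and the quantum parameters}

Suppose that the two electromagnetic towers of one multipole are given, up to finitely many modes and including any that lie behind the cut. Equation~\eqref{towerI} fixes $\Pi$, $\gamma$, and $\mathcal E$. Equation~\eqref{sigman} fixes $c$, and it fixes $\vartheta$ modulo $\pi$. Equation~\eqref{theta} implies $|\vartheta+2\pi/5|<\pi/6$, so $\vartheta$ itself is known.

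If $\gamma=12/5$, then $q\ne0$, and Eq.~\eqref{conste} gives
\begin{equation}
\arg\mathcal E+\vartheta=\frac\pi2\operatorname{sgn}q-\frac15\arctan q\pmod{2\pi}.
\end{equation}
This determines $q$. At fixed $q\ne0$, both variable terms in Eq.~\eqref{theta} are strictly monotone in $p$, in the same direction. Hence $p$ is determined as well.

If $\gamma=3$, then $q=0$. In this case $c/\Delta$ is a strictly increasing function of $p$. The reason is that $-\partial_p\ln D=\cos\theta/(1-p\cos\theta)$ is larger on the first range of integration in Eq.~\eqref{periods} than on the second. Again $p$ is determined.

In either case $c/M$ is a known function of $p$ and $q$, which fixes $M$. Then
\begin{equation}
M_{WH}=M\,\frac{p+q}{p-q}\,,\qquad \lambda_1\lambda_2=2M^3(p+q)^{7/2}(p-q)^{1/2}.
\end{equation}
Thus two BMM black holes that satisfy Eq.~\eqref{hyp} and share the high overtones of one electromagnetic multipole have the same metric.

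For massive holes the formulas simplify. On the circle $D=2M[1+O(p)]$, so Eq.~\eqref{periods} gives, with relative errors $O(p)$,
\begin{equation}
c\simeq\frac{\sqrt\pi\,\Gamma(5/6)}{2\,\Gamma(1/3)}\frac{b_m^2}{M}\,,\qquad\Delta\simeq\frac{\sqrt3}2c\,,\qquad\im\Pi\simeq4\pi M\,.
\end{equation}
The tilt of the first tower then measures the area of the transition surface:
\begin{equation}
\lim_{n\to\infty}\frac{\re\omega_n^{\rm I}}{|\im\omega_n^{\rm I}|}=\frac{\Delta}{\im\Pi}\simeq\frac{\sqrt3\,\Gamma(5/6)}{16\sqrt\pi\,\Gamma(1/3)}\,\frac{b_m^2}{M^2}\,.
\end{equation}
It scales as $M^{-4/3}$ for $\beta=5/3$ and as $M^{-8/5}$ for $\beta=3/5$. The phase $\vartheta$ is not suppressed at large mass. It tends to $-7\pi/30$ for mass amplification and to $-17\pi/30$ for de-amplification.

\section{Conclusions}\label{sec.con}

We have obtained all high overtones of each scalar, electromagnetic, and axial multipole of the BMM black hole. Polymerization splits the classical singularity into a ring of complex zeros of the areal radius. Reflection from one side of the potential is governed by $x_2$, and reflection from the other side by the pair $x_1,\bar x_1$. Because $\re z_2>\re z_1$, the main tower tilts away from the imaginary axis. Interference within the pair produces the second tower.

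The spectrum is not asymptotically purely damped, so the signature of regularity proposed in Ref.~\cite{DPS} does not extend to this model. The spin universality observed in Ref.~\cite{BBCCY} holds at leading order in the overtone number. It fails at the next order for the electromagnetic field, and the additional constants that appear there allowed us to recover the white hole mass.

Our estimates hold at fixed parameters and fixed $l$. They are not uniform in the classical limit, and they say nothing about the lowest modes. For a massive hole the tilt becomes comparable to the classical real part only at $n\sim M^2/b_m^2$, far beyond observational reach. The axial equation rests on the effective fluid description of Ref.~\cite{BBCCY}. Polar perturbations, and the light holes that violate Eq.~\eqref{hyp}, are not covered.

\appendix

\section{Estimates for the master equation}\label{app}

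\subsection{Solutions attached to a ray}\label{app.ray}

We use the standard Volterra method \cite{Olver}. Let $\Lambda$ be a straight path with a finite or infinite end $z_*$. Assume that $\int_\Lambda|V||dz|<\infty$ and that $|e^{\sigma z}|$ does not increase towards $z_*$. The solution $\psi=e^{\sigma z}g$ with $g\to1$ and $g'\to0$ at $z_*$ satisfies
\begin{equation}
g(z)=1+\int_z^{z_*}\frac{e^{2\sigma(y-z)}-1}{2\sigma}\,V(y)g(y)\,dy\,,\qquad g'(z)=-\int_z^{z_*}e^{2\sigma(y-z)}V(y)g(y)\,dy\,.\label{volt}
\end{equation}
The first kernel is bounded by $1/|\sigma|$. Iteration gives a unique solution, with $g=1+O(\sigma^{-1})$ and $g'=O(1)$ uniformly on $\Lambda$. We say that this solution is attached to $\Lambda$. The same construction applies with $-\sigma$ in place of $\sigma$. If two solutions of the forms $e^{-\sigma z}g$ and $e^{\sigma z}g$ are attached to paths with a common point, their Wronskian is $2\sigma[1+O(\sigma^{-1})]$.

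In the right half-plane and the adjoining sector, $V=O(z^{-2})$. Cauchy's theorem lets us move the ray in each term of the iteration, as long as the condition on $|e^{\sigma z}|$ is preserved. Rotating the ray from the real direction to the direction $\pi/2+\delta_0$ continues $\psi_\infty$ analytically from $\re\sigma<0$ down to $\arg\sigma>-\delta_0$. Thus $\psi_\infty$ and $\tilde\psi_\infty$ are the solutions attached to the rays used in the text. On rays with $\re z\to-\infty$ in the left half-plane, the Frobenius solutions $\psi_H$ and $\tilde\psi_H$ have $g\to1$ and $g'\to0$. By uniqueness they are the attached solutions there.

\subsection{Reflection at a branch point}\label{app.refl}

We prove Eqs.~\eqref{refl} and \eqref{S}. The solutions $\psi_\pm$ are attached to $\Lambda_\pm$. They are compared near $\zeta=0$, through the sector containing $\arg\xi=0$, where $\xi=\sigma\zeta$.

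In the first case write $V=(\nu^2-\frac14)\zeta^{-2}+v$, with $v=O(\zeta^{-7/5})$ near the origin. For $v=0$ there are the solutions $\phi(\xi)=\sqrt{2\xi/\pi}\,K_\nu(\xi)$ and $\phi_\pm(\xi)=\phi(e^{\mp i\pi}\xi)$, where $K_\nu$ is the modified Bessel function. Its asymptotic and continuation formulas \cite{DLMF} give $\phi\sim e^{-\xi}$ for $|\arg\xi|<3\pi/2$ and
\begin{equation}
\phi_+-\phi_-=-2i\cos(\pi\nu)\,\phi\,,\qquad W_\xi(\phi,\phi_\pm)=2\,.
\end{equation}
Hence $W_\xi(\phi_+,\phi_-)=-4i\cos\pi\nu$.

On the part of $\Lambda_\pm$ with $|\xi|\ge1$, the function $\phi_\pm$ and its derivative are $O(e^{\xi})$, while $\phi$ and its derivative are $O(e^{-\xi})$. Variation of constants with this pair gives a Volterra equation for $e^{-\xi}\psi_\pm$. The integral of its kernel is bounded by a constant times
\begin{equation}
\frac1{|\sigma|}\int_{|\zeta|\ge1/|\sigma|}|v|\,|d\zeta|=O(\sigma^{-3/5})\,.
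\end{equation}
If $\Lambda_\pm$ has a finite end, the Cauchy data there add a relative error $O(\sigma^{-1})$. At $|\xi|=1$, therefore, $\psi_\pm$ and $\partial_\xi\psi_\pm$ agree with $\phi_\pm$ and $\partial_\xi\phi_\pm$ up to $O(\sigma^{-3/5})$. On the arc $|\xi|=1$ the perturbation $v/\sigma^2$ of the equation is also $O(\sigma^{-3/5})$, so Gronwall's inequality carries the estimate to $\xi=1$. Evaluating the Wronskian there gives $S=-2\cos\pi\nu$.

In the second case $V$ is integrable at the origin, and Eq.~\eqref{volt} holds down to $\zeta=0$. Every solution and its derivative have limits there. These limits do not depend on the direction, because $\int|V||d\zeta|$ over a shrinking arc tends to zero. Since $e^{2\sigma\zeta}$ decays exponentially on $\Lambda_\pm$,
\begin{equation}
g_\pm(0)=1+O(\sigma^{-1})\,,\qquad g_\pm'(0)=-A\int_{\Lambda_\pm}e^{2\sigma\zeta}\zeta^{-r}d\zeta+O(\sigma^{r-8/5})\,.
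\end{equation}
Finite segments may be extended to infinity in the last integral, with an exponentially small error. The two rays then form a Hankel contour, and
\begin{equation}
W_\zeta(\psi_+,\psi_-)=(g_+g_-'-g_+'g_-)(0)=\frac{2\pi iA\,(2\sigma)^{r-1}}{\Gamma(r)}\left[1+O(\sigma^{-3/5})\right].
\end{equation}
This is Eq.~\eqref{refl} with the second value of $S$.

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{AOS} A.~Ashtekar, J.~Olmedo, and P.~Singh, Phys. Rev. Lett. \textbf{121}, 241301 (2018).
\bibitem{BMM} N.~Bodendorfer, F.~M.~Mele, and J.~M\"unch, ``Effective quantum extended spacetime of polymer Schwarzschild black hole,'' arXiv:1902.04542.
\bibitem{Gan} W.-C.~Gan, N.~O.~Santos, F.-W.~Shu, and A.~Wang, ``Properties of the spherically symmetric polymer black holes,'' arXiv:2008.09664.
\bibitem{BBCCY} M.~Bouhmadi-L\'opez, S.~Brahma, C.-Y.~Chen, P.~Chen, and D.-h.~Yeom, ``A consistent model of non-singular Schwarzschild black hole in loop quantum gravity and its quasinormal modes,'' arXiv:2004.13061.
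\bibitem{MN} L.~Motl and A.~Neitzke, Adv. Theor. Math. Phys. \textbf{7}, 307 (2003).
\bibitem{AH} N.~Andersson and C.~J.~Howls, Class. Quant. Grav. \textbf{21}, 1623 (2004).
\bibitem{Babb} J.~Babb, R.~Daghigh, and G.~Kunstatter, Phys. Rev. D \textbf{84}, 084031 (2011), arXiv:1106.4357.
\bibitem{LanWang} C.~Lan and Y.-F.~Wang, ``Singularities of regular black holes and the monodromy method for asymptotic quasinormal modes,'' arXiv:2205.05935.
\bibitem{Montagnon} C.~Montagnon, ``Highly damped quasi-normal modes of a loop quantum black hole,'' arXiv:2510.25397.
\bibitem{DPS} M.~Della Rocca, P.~Pani, and A.~P.~Sanna, ``Can one hear the absence of a singularity?,'' arXiv:2610.37028.
\bibitem{Miyachi} T.~Miyachi, R.~Namba, H.~Omiya, and N.~Oshita, ``Spectral instability of parametrized black hole quasinormal modes in the high-overtone limit via the exact WKB analysis.''
\bibitem{HZ} S.~A.~Hartnoll and A.~Zhiboedov, ``Can one hear the shape of a black hole singularity?,'' arXiv:2609.07514.
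\bibitem{Coviello} C.~Coviello, A.~Gupta, R.~A.~Hennigar, K.~Shi, and A.~Svesko, ``Quasinormal modes and quantum black hole interiors,'' arXiv:2609.26724.
\bibitem{CHK} H.-Y.~Chen, Y.~Hikida, and Y.~Koga, ``Quasinormal modes, complex null geodesics and singularity resolution in regular AdS black holes,'' arXiv:2610.30915.
\bibitem{Zworski} M.~Zworski, J. Funct. Anal. \textbf{73}, 277 (1987).
\bibitem{Froese} R.~Froese, J. Differential Equations \textbf{137}, 251 (1997).
\bibitem{Leung} P.~T.~Leung, A.~Maassen van den Brink, K.~W.~Mak, and K.~Young, Class. Quant. Grav. \textbf{20}, L217 (2003).
\bibitem{Olver} F.~W.~J.~Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974), Chap.~6.
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Secs.~10.34 and 10.40.
\end{thebibliography}

\end{document}
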